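# Near-Optimal Navigable Graphs in Truly Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known algorithms that approximate the sparsest α-navigable graph on n high-dimensional points take at least quadratic time. We give truly subquadratic algorithms for ℓ₂ and ℓ₁, in any dimension and for every α ≥ 1. The output satisfies all n(n−1) navigability constraints and competes, vertex by vertex, with the sparsest (1+ε)α-navigable graph. For δ = Θ(ε²), we obtain an O(log n)-approximation in time Õ(nd + n^{1−δ}·OPT). On every input we also obtain degrees O(opt^{1+γ} log n) in time Õ(nd + n^{2−γδ}), for any γ ∈ (0,1]. For arbitrary distance functions, we reduce the problem to batch nearest neighbor search.

## 1. Introduction

A directed graph on an n-point set P is **α-navigable** if for all s ≠ t there is an edge (s,u) with dist(u,t) < dist(s,t)/α. This property underlies the worst-case guarantees for greedy search in indexes such as DiskANN [8].

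Let opt_α(s) be the least possible out-degree of s in such a graph. Out-neighborhoods can be chosen independently, so the least number of edges is OPT_α = Σ_s opt_α(s).

### Previous results

The following results hold in general metrics. Here Δ is the aspect ratio and ω is the matrix multiplication exponent.

| Reference | Edges | Time |
|---|---|---|
| Khanna, Padaki, Waingarten [3] | O(log n)·OPT_α | Õ(n·OPT_α) |
| Conway et al. [2] | O(log n)·OPT_α | Õ(min(n·OPT_α, n^{2.5})), and Õ(n²) for α = 1 |
| Conway et al. [1] | O(log n)·OPT_{(1+ε)α} | Õ(n^ω log Δ/ε) |
| Chen, Zhang [5] | 5·OPT_{2α+O(1)} | Õ(n² log Δ) for constant α |
| Chen, Zhang [4] | O(log n)·OPT_α | O(n² log² n) |

The state of the art [4] nearly matches an Ω(n²) lower bound on distance queries [3]. However, quadratic time is prohibitive on the datasets for which these indexes are built.

Subquadratic constructions of search graphs are known in low doubling dimension [7], and when some navigability constraints may be violated [6]. To our knowledge, no subquadratic algorithm approximates the sparsest navigable graph in high dimension, even with the (1+ε) resource augmentation of [1].

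The Euclidean lower bound in [2] assumes SETH and concerns α = 1 without augmentation. Refutations of SETH have since been announced (see [15]). Nothing below depends on a hardness hypothesis.

### New results

We use the real RAM. The parameter ε is fixed and n is large. Õ hides polylogarithmic factors and factors depending on ε, while the constants in degree bounds are absolute. "Whp" means with probability 1 − n^{−C} for any desired constant C. For points in ℝ^d we assume log Δ ≤ n^{1/8}.

**Theorem 1.** *For every ε ∈ (0,1] there is δ = Θ(ε²) with the following property. Let P be a set of n points in ℝ^d under ℓ₂ or ℓ₁, let α ≥ 1, and put β = (1+ε)α. Call s* heavy *if opt_β(s) > n^δ, and let h be the number of heavy points.*

*For any integer 1 ≤ M ≤ n^δ, a randomized algorithm whp runs in time*

$$\tilde O\big(nd+n^{2-\delta}+hn/M\big)$$

*and outputs an α-navigable graph. The out-degree of s is O(log n)·opt_β(s) if s is not heavy, and O(M log n)·opt_β(s) if s is heavy.*

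*For every M the output occupies O(log n)·OPT_β words: each adjacency list is a private list together with a pointer to one of O(log n) shared lists.*

**Corollary 2.** *In the same setting, an α-navigable graph can be computed whp with either guarantee.*

1. *Every s has out-degree O(log n)·opt_β(s), and the time is Õ(nd + min(n², n^{1−δ}·OPT_β)).*
2. *For any chosen γ ∈ (0,1], every s has out-degree O(log n)·opt_β(s)^{1+γ}, and the time is Õ(nd + n^{2−γδ}).*

*Proof.* For (1), take M = 1 and use OPT_β ≥ n and h ≤ min(n, OPT_β/n^δ). For (2), take M = ⌊n^{γδ}⌋. ∎

Part (1) is exactly the sparsity guarantee of [1]. It takes truly subquadratic time whenever the optimal average degree is at most n^{δ/2}. Part (2) takes truly subquadratic time on every input. Both statements exclude the Õ(nd) time needed to read the input.

The second result needs no geometry, and needs no augmentation when c = 1.

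**Theorem 3.** *Let dist be any distance function that is zero on the diagonal, positive elsewhere, and computable in Õ(1) time. Let c ≥ 1, and let 2 ≤ M ≤ n be an integer. Suppose that, given two subsets of P of size at most M, a procedure finds a c-approximate nearest neighbor in the first for every point of the second, in time T ≥ M and with probability at least 2/3.*

*Then whp we can construct an α-navigable graph with O(M log² n)·OPT_{cα} edges in expectation, in expected time Õ((n/M)²T + M·OPT_{cα}).*

Thus any truly subquadratic batch nearest neighbor algorithm gives an Õ(n^γ)-approximation in time n^{2−Ω(γ)} + Õ(n^γ·OPT_{cα}). For example, Alman and Williams [14] solve exact batch search on m points of {0,1}^{O(log m)} in time m^{2−Ω(1)}. So Hamming space of dimension O(log n) requires no augmentation.

Section 6 shows that Theorem 1 is impossible with distance queries alone. It also gives a converse to Theorem 3: for α < √2, the augmented Euclidean problem is at least as hard as approximate closest pair.

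We do not obtain an O(log n) degree ratio in truly subquadratic time when most points are heavy. That case remains open. We have not optimized the constant in δ.

### Method and credit

We first approximate *every* entry of the distance matrix by a matrix with few distinct rows, plus an explicit sparse set of corrections. We then solve one partial covering problem for each distinct row. The solution leaves each source with about as many unsatisfied constraints as it has corrections. No source has to examine all n targets, so the verification bottleneck of [1] does not arise.

The compression uses sign sketches [10], tabulation of short sketches [11], and quantization of residuals [12]. It is related in spirit to the spanners of size n^{2−Ω(ε²)} of Andoni and Zhang [9]. The covering routine follows Chen and Zhang [4], who combine sampled greedy covering with Thorup–Zwick landmarks [13]. Our contributions are the compression theorem, the sharing of partial covers, and the implementation of covering on the compressed matrix.

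## 2. Compressing the distance matrix

Nonnegative numbers x and y are **ξ-close** if e^{−ξ}y ≤ x ≤ e^{ξ}y.

A **b-table** for a matrix A indexed by P × P consists of:

- a partition of the rows into at most b **types**;
- a value B(C,t) for each type C and column t;
- a set of **exceptions** (x,t), at most b in each column, stored with their values A(x,t).

For every other pair we require A(x,t) = B(C,t), where C is the type of x. We index the exceptions by row and by column, so any entry can be read in O(log n) time.

**Theorem 4.** *There is an absolute constant 0 < c₀ < 1/8 such that the following holds for every fixed ξ ∈ (0,1]. Let b = ⌈n^{1−c₀ξ²}⌉. Given n points in ℝ^d under ℓ₂ or ℓ₁, whp we can compute in time Õ(nd + nb) a b-table for a matrix A with A(x,t) 4ξ-close to dist(x,t) for all x and t.*

*Proof.* We first treat ℓ₂. Apply a Johnson–Lindenstrauss projection to dimension O(ξ^{−2} log n). Whp all distances remain ξ-close to their original values. It now suffices to approximate the projected distances 3ξ-closely. Each of them can be computed in Õ(1) time.

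**Step 1: anchors.** Sample ⌈n^{1/4}⌉ uniformly random points of P as anchors. Let z(x) be the anchor nearest to x, and let r_x = ‖x − z(x)‖. These are computed in time Õ(n^{5/4}).

Call (x,t) *near* if ‖x−t‖ < r_x/2. In that case every anchor z satisfies

$$\|t-z\|\ge r_x-\|x-t\|>\|x-t\|.$$

Whp, for every t, some anchor is among the O(n^{3/4} log n) points closest to t. So each column contains O(n^{3/4} log n) near pairs.

**Step 2: a short sketch.** Put θ = ξ/200 and m = ⌊(log₂ n)/8⌋. Let G be a standard Gaussian matrix with m rows. Let r̂_x be r_x rounded down to an integer power of 1+θ, with r̂_x = 0 if r_x = 0. The sketch of x is

$$\sigma(x)=\big(z(x),\ \hat r_x,\ \operatorname{sign}G(x-z(x))\big).$$

Given a sketch (z, r̂, v) and a point t, put w = t − z. Let φ̂ be π times the fraction of positions in which v and sign(Gw) differ, and set

$$F=\hat r^2+\|w\|^2-2\hat r\|w\|\cos\hat\varphi .$$

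The *estimate* is ⊥ if F < r̂²/8, and √F otherwise.

Write r = r_x and ℓ = ‖x−t‖, and let φ be the angle between x − z and w. Call G *good* for (x,t) if |φ̂ − φ| ≤ θ, or if one of these two vectors is zero. Each sign differs independently with probability φ/π. By Hoeffding's inequality, G fails to be good with probability at most

$$\eta=2\exp(-2\theta^2m/\pi^2)=n^{-\Omega(\xi^2)}.$$

*Claim. If G is good for (x,t), then either the estimate is ξ-close to ℓ, or it is ⊥ and (x,t) is near.*

The law of cosines, together with |r̂ − r| ≤ θr and ‖w‖ ≤ r + ℓ, gives

$$|F-\ell^2|\le 2\theta r^2+4\theta r\|w\|\le 8\theta(r^2+\ell^2).$$

If F < r̂²/8, then (1−8θ)ℓ² < (1/8 + 8θ)r², so ℓ < r/2.

Otherwise r² ≤ 9F. Then (1−72θ)F ≤ (1+8θ)ℓ² and (1+72θ)F ≥ (1−8θ)ℓ². Hence √F is ξ-close to ℓ. This proves the claim.

**Step 3: locating all errors.** Split P into ⌈n^{1/4}⌉ blocks of size at most ⌈n^{3/4}⌉. Let J = Θ(log n). For each block and each j = 0, …, J, draw an independent Gaussian matrix. Let σ_j(x) consist of the block of x and the sketch of x under that block's j-th matrix. Let D_j(x,t) be the resulting estimate.

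For j ≥ 1, call (x,t) *j-suspect* if one of D₀(x,t) and D_j(x,t) is ⊥, or if they are not 2ξ-close. Define the table as follows.

- The type of x is σ₀(x).
- The table value is D₀, with ⊥ replaced by 0.
- The exceptions are the pairs that are j-suspect for some j. They store the exact projected distance.

*Accuracy.* Since η ≤ 1/2, whp every pair has an index j ≥ 1 whose matrix is good for it. If the pair is not an exception, then D_j ≠ ⊥. So D_j is ξ-close to ℓ, and D₀ is 3ξ-close to ℓ.

*Number of exceptions.* By the claim, a j-suspect pair is near, or one of the matrices 0 and j is not good for it. Fix a column t and an index j ≥ 0. The number of x whose j-th matrix is not good for (x,t) is a sum of independent variables, one per block. Each lies in [0, ⌈n^{3/4}⌉], and their total mean is at most ηn. By a Chernoff bound the sum is O(ηn + n^{3/4} log n) whp. Hence every column has Õ(ηn + n^{3/4}) exceptions.

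*Time.* The pair (σ₀(x), σ_j(x)) is determined by a block, an anchor, a rounded radius and 2m bits. The number of its possible values is therefore

$$O\big(n^{1/4}\cdot n^{1/4}\cdot \theta^{-1}n^{1/8}\cdot 4^m\big)=\tilde O(n^{7/8}).$$

This also bounds the number of types.

Whether (x,t) is j-suspect depends only on this pair and on t. For each j, group the points by the pair. For each t, test each group once and list the members of the suspect groups. The total time is Õ(n^{15/8} + ηn²). Choosing c₀ small enough proves the theorem for ℓ₂.

**The case of ℓ₁.** Let W₁, …, W_d be independent two-sided Brownian motions, and put f(x) = Σ_i W_i(x_i). After sorting each coordinate, we can sample f on P in O(nd) time. The difference f(x) − f(y) is a centered Gaussian with variance ‖x−y‖₁.

By the usual chi-square bound, O(ξ^{−2} log n) normalized independent copies of f give Euclidean points whose squared distances are whp ξ-close to the ℓ₁ distances. Apply the ℓ₂ result with ξ/4 and square all entries. This only changes c₀. ∎

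## 3. Covering with a compressed matrix

Fix a matrix A with zero diagonal and positive off-diagonal entries, given by a b-table.

A **demand** is a pair (t,ρ). A point u **satisfies** it if A(u,t) < ρ. A demand list has at most one demand for each t. Let miss_k(R) be the least number of demands in R left unsatisfied by a set of at most k points.

The procedure **Reduce(R,k)** repeats the following round ⌈5 ln n⌉ times, stopping if R becomes empty.

1. Sample a multiset W of Θ(k log n) demands uniformly from R.
2. Greedily choose up to k points, each satisfying as many of the still unsatisfied members of W as possible.
3. Delete from R every demand satisfied by a chosen point.

It returns the O(k log n) chosen points and the remaining list.

**Lemma 5.** *Whp the remaining list has at most 2·miss_k(R) demands, where R is the input list.*

*Proof.* Suppose a round starts with a list R′ of size greater than 2·miss_k(R). Then some set of at most k points satisfies more than half of R′.

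There are at most (n+1)^k sets of at most k points. By Hoeffding's inequality and a union bound, whp each satisfies fractions of W and of R′ that differ by at most 0.05. The standard guarantee for greedy maximum coverage then shows that the chosen points satisfy at least a (1−1/e)·0.45 > 0.28 fraction of W. So they satisfy more than one fifth of R′.

After ⌈5 ln n⌉ such rounds, at most n(4/5)^{5 ln n} < 1 demands would remain. ∎

We give two implementations, for small and for large k.

**Lemma 6.** *Reduce(R,k) can be run in time Õ(bk² + k|R|).*

*Proof.* Step 3 takes Õ(k|R|) time by direct testing. It remains to make one greedy choice in time Õ(b|W|).

For each type C, count the unsatisfied sampled demands (t,ρ) with B(C,t) < ρ. The columns of these demands contain at most b|W| exceptions. Call the rows of those exceptions *touched*.

The score of a touched row is the count of its type, corrected once for each relevant exception. The score of an untouched row equals the count of its type. Scan each type until an untouched member is found or the type is exhausted. These scans visit O(b|W|) rows in total. The best of the touched rows and these representatives is an exact greedy choice. ∎

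For a set H ⊆ P of **landmarks**, define

$$\rho_H(t)=\min_{v\in H}A(v,t),\qquad \Gamma_H=\{(u,t):A(u,t)<\rho_H(t)\}.$$

The next lemma is the center selection of [13], as used in [4], implemented without reading all of A.

**Lemma 7.** *For any integer L ≥ 1, whp we can compute H, ρ_H and Γ_H in time Õ(nb + n²/L), such that |H| = O(L log n) and every row and column of Γ_H has at most 2n/L entries. If L ≥ n we take H = P.*

*Proof.* For H = P we have ρ_H = 0 and Γ_H = ∅. So assume L < n.

Start with O(L log n) random landmarks. Whp they hit the ⌈n/L⌉ smallest entries of every column. Each column of Γ_H then has at most n/L entries.

Precompute |H ∩ C| for every type C. For a column t, one pass over its exceptions determines which types contain a landmark that is not exceptional in that column. This gives ρ_H(t) in Õ(b) time.

To list column t of Γ_H, test its exceptions and scan all types C with B(C,t) < ρ_H(t). Each scanned entry is an exception or belongs to Γ_H. So the column costs Õ(b + n/L).

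Now let Y be the set of rows with more than 2n/L entries in Γ_H. While Y is nonempty, add L independent uniform samples from Y to H, and update ρ_H, Γ_H and Y. A new landmark v lowers ρ_H(t) only if (v,t) ∈ Γ_H. So each update takes Õ(n²/L) time, and rows only shrink.

Fix t and order Y by A(·,t). The i-th element remains in column t only if none of the first i was sampled. The expected number remaining is at most

$$\sum_{i=1}^{|Y|}(1-i/|Y|)^L\le |Y|/L.$$

So the rows in Y retain at most n|Y|/L entries in expectation, and the expected size of the new Y is at most |Y|/2. Whp Y is empty after O(log n) iterations. ∎

**Lemma 8.** *Given the output of Lemma 7, we can delete from R the demands satisfied by H and then run Reduce in time Õ(|R| + k + kn/L).*

*Proof.* Delete each (t,ρ) with ρ > ρ_H(t). A point u can satisfy a remaining demand (t,ρ) only if (u,t) ∈ Γ_H.

In each round, scan the columns of the sampled demands. This lists all Õ(kn/L) incidences between W and the points satisfying its members. Greedy selection with a priority queue takes time nearly linear in this number plus |W|. Step 3 scans the rows of at most k chosen points, each of length at most 2n/L. ∎

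## 4. Proof of Theorem 1

Apply Theorem 4 with ξ = ln(1+ε)/16. Put δ = c₀ξ²/3, so that b = ⌈n^{1−3δ}⌉. Let a = α√(1+ε).

Passing between dist and A changes a ratio of entries by a factor of at most e^{8ξ} = √(1+ε). Hence

$$\operatorname{dist}(u,t)<\frac{\operatorname{dist}(s,t)}{\beta}\ \Longrightarrow\ A(u,t)<\frac{A(s,t)}{a}\ \Longrightarrow\ \operatorname{dist}(u,t)<\frac{\operatorname{dist}(s,t)}{\alpha}.\tag{1}$$

The *demands of s* are (t, A(s,t)/a) for t ≠ s. Let k_s be the least number of points satisfying all of them. By (1), k_s ≤ opt_β(s), and any set satisfying them is a valid out-neighborhood for α-navigability. The point s satisfies none of its own demands, so self-loops can be ignored.

Let E_s be the set of columns in which row s has an exception. Then Σ_s |E_s| ≤ nb.

### The algorithm

Let K be the least power of two that is at least n^δ. Run phases k = 1, 2, 4, … until every source is finished.

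If k ≤ K, put H_k = ∅. Otherwise obtain H_k from Lemma 7 with L = kM. Let **Cover(R)** delete the demands satisfied by H_k and then run Reduce with parameter k. It uses Lemma 6 if k ≤ K and Lemma 8 otherwise.

A phase has two steps.

1. **For each type C,** run Cover on R_C = {(t, B(C,t)/a) : t ∈ P}. Let N_C be the chosen points and U_C the set of columns of the remaining demands.

2. **For each unfinished source s,** let C be its type. If |U_C| > 2(|E_s|+1), skip s in this phase. Otherwise run Cover on
$$R_s=\{(t,A(s,t)/a):t\in(U_C\cup E_s)\setminus\{s\}\},$$
and let N_s be the chosen points. If no demand remains, finish s with out-neighborhood H_k ∪ N_C ∪ N_s.

Every call uses fresh randomness, and there are polynomially many calls. We may therefore assume that all the high-probability conclusions above hold.

### Navigability

Suppose s finishes, and let t ≠ s. If t ∈ U_C ∪ E_s, the demand of s at t belongs to R_s and is satisfied by H_k ∪ N_s. Otherwise A(s,t) = B(C,t), and the demand is satisfied by H_k ∪ N_C. By (1), the graph is α-navigable.

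### Degrees

We claim that s is finished by the end of the first phase with k ≥ k_s.

An optimal set for s satisfies every demand of R_C outside the columns E_s ∪ {s}. So miss_k(R_C) ≤ |E_s| + 1. Deleting demands cannot increase miss_k, so Lemma 5 gives |U_C| ≤ 2(|E_s|+1). Thus s is not skipped. Also miss_k(R_s) = 0, so Lemma 5 shows that no demand of R_s remains. This proves the claim.

Hence s finishes in a phase with k < 2k_s, and |N_C ∪ N_s| = O(k_s log n). If s is not heavy, this phase has k ≤ K and H_k = ∅. In all cases |H_k| = O(Mk_s log n). These are the stated degree bounds.

We store N_C ∪ N_s as the private list of s, and store each H_k once. The total size is O(OPT_β log n + n log n) = O(OPT_β log n).

### Running time

Each list R_s that is formed has at most 3(|E_s|+1) demands. In one phase, these lists have total size O(nb).

By Lemma 6, a phase with k ≤ K takes time

$$\tilde O\big(b(bK^2+Kn)+nbK^2+Knb\big)=\tilde O(nbK^2)=\tilde O(n^{2-\delta}).$$

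A phase with kM ≥ n has k > K and H_k = P. Then H_k satisfies every demand with ρ > 0. So U_C ⊆ E_s ∪ {s} for each s of type C, and every source finishes. Every executed phase therefore has k < 2n/M.

In a phase with k > K, only heavy sources remain. By Lemmas 7 and 8, the costs are:

- Õ(nb + n²/K) for the landmarks;
- Õ(n) for each of the at most b types;
- Õ(|E_s| + n/M) for each remaining source s.

The total is Õ(n^{2−δ} + hn/M). There are O(log n) phases, and Theorem 4 takes Õ(nd + nb) time. This proves Theorem 1. ∎

## 5. Proof of Theorem 3

The idea is that the solutions of a few random sources satisfy most constraints of every source. The remaining constraints involve only near neighbors.

Put q = ⌈n/M⌉, and let r_t be the distance from t to its q-th nearest other point. At most q points, including t, are strictly closer to t than r_t.

**Sampled sources.** Draw a uniform sample Z of Θ(M log n) points. Compute

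$$\lambda_t=\min_{z\in Z\setminus\{t\}}\operatorname{dist}(z,t)$$

for all t, in time Õ(nM). Whp λ_t ≤ r_t for every t.

For each z ∈ Z, compute a set N(z) satisfying all cα-navigability constraints of z. To do this, run Reduce on the exact distances for k = 1, 2, 4, … until no demand remains. Listing incidences by brute force implements one call in Õ(nk) time. By Lemma 5, whp |N(z)| = O(log n)·opt_{cα}(z), and the time is Õ(n·opt_{cα}(z)).

Give every source edges to all points of ⋃_z N(z). A random z has expected optimal degree OPT_{cα}/n. So in expectation this step adds O(M log² n)·OPT_{cα} edges and takes Õ(M·OPT_{cα}) time.

Suppose dist(s,t) ≥ λ_t/c. For the z attaining λ_t, some u ∈ N(z) has

$$\operatorname{dist}(u,t)<\frac{\lambda_t}{c\alpha}\le\frac{\operatorname{dist}(s,t)}{\alpha}.$$

So only the constraints with s ∈ Λ_t remain, where Λ_t = {x : dist(x,t) < λ_t/c}. Note that |Λ_t| ≤ q.

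**Listing the sets Λ_t.** Partition P uniformly at random into 2q groups whose sizes differ by at most one. Each group has at most M points, and two given points share a group with probability at most 1/(2q). Split the targets into q batches of at most M points. Call the nearest neighbor procedure on every group and batch, in total time O(q²T).

Fix x ∈ Λ_t. With probability at least 1/2, no other point of its group is closer to t than r_t. Since c·dist(x,t) < r_t, the point x is then the only valid answer for t. So x is reported with probability at least 1/3. After O(log n) repetitions, checking each reported distance, we know every Λ_t whp.

**The remaining constraints.** Define A(x,t) = dist(x,t) for x ∈ Λ_t, and A(x,t) = ∞ otherwise. This matrix has a q-table with a single type. Let

$$R_s=\{(t,\operatorname{dist}(s,t)/\alpha):t\ne s,\ s\in\Lambda_t\}.$$

These lists have total size at most nq. If s ∈ Λ_t and dist(u,t) < dist(s,t)/α, then u ∈ Λ_t. So opt_α(s) points suffice to satisfy R_s with respect to A.

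For k = 1, 2, 4, …, apply Lemma 7 with L = kM and then Lemma 8 to each unfinished list R_s. When no demand of R_s remains, give s edges to the landmarks and the chosen points.

By Lemma 5, this happens with k < 2·opt_α(s), and adds O(M log n)·opt_α(s) edges. As in Section 4, every executed phase has k < 2n/M. The total time is Õ(n²/M), which is Õ(q²T) because T ≥ M. Finally, OPT_α ≤ OPT_{cα}, and the failure events contribute negligibly to the expectations. ∎

## 6. Two limitations

The first result adapts the hidden-pair argument of [3]. It shows that Theorem 1 must use coordinates, even when the optimum has linear size.

**Proposition 9.** *Let 1 ≤ α ≤ β < √2. Suppose an algorithm sees only distances and, with probability 2/3, outputs an α-navigable graph with o(n²) edges. Then it needs Ω(n²) queries, even on Euclidean inputs with OPT_β = O(n).*

*Proof.* Start with {0, e₁, …, e_n} and choose a uniformly random pair i < j. Replace e_j by a unit vector in span(e_i, e_j) at distance 1/2 from e_i. No other distance changes.

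The edges to and from 0, together with the two edges inside the pair, form a β-navigable graph. Every α-navigable graph contains the edge from point i to point j, because no third point is closer to point j.

Fix the algorithm's random bits. Unless it queries the hidden pair, it behaves as on the unmodified input. With o(n²) queries and o(n²) output edges, it queries or outputs the pair with probability o(1). ∎

The second result shows that any improvement of the exponent in Corollary 2(1) also applies to approximate closest pair.

**Proposition 10.** *Fix α ∈ [1,√2). There is a constant C such that the following holds for all small ε > 0.*

*Suppose an algorithm whp writes out an α-navigable graph on every Euclidean input. Suppose it takes time T(N) ≥ N on N-point inputs of dimension O(ε^{−2} log N) with OPT_{(1+ε)α} ≤ 4N.*

*Then, given sets U and V of n unit vectors in ℝ^d and a threshold τ, we can distinguish min ‖u−v‖² ≤ τ from min ‖u−v‖² ≥ τ + Cε in time Õ(d·T(2n+2)). The minima are over u ∈ U and v ∈ V.*

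*Proof.* Put g = Cε. We may assume 0 ≤ τ ≤ 4 − g. Fix β₀ ∈ (α,√2), and let ε be small enough that (1+ε)²α ≤ β₀. Choose a constant μ with β₀²(μ²+2) < 2μ². For a constant λ ≥ 2μ, define positive σ and R by

$$\sigma^2=(\alpha^2-1)\lambda^2+(\mu^2+2)^2,\qquad R^2=\tau+g/2+\sigma^2+\mu^2+\lambda^2.$$

The quantity R²/α² − λ² is at least 1 and is bounded independently of λ. So we can fix λ large enough that β₀R/α < √2·λ.

Using distinct basis vectors e_u and e_v, map

$$u\mapsto u'=(u,\sigma,\mu e_u),\qquad v\mapsto v'=(v,0,\lambda e_v).$$

Add two hubs, p = (0, σ+1, 0) and q = (0, −y, 0), where y² = R²/α² − λ² − 1. Direct calculation gives three facts.

- From u′, the hub p is at distance √(μ²+2). Every other non-hub point is at distance at least √2·μ, which is more than β₀ times as far.
- From v′, the hub q is at distance R/α and p is farther than R. The other images of V are farther than β₀R/α.
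- ‖u′−v′‖² = R² + ‖u−v‖² − τ − g/2.

Since R is bounded by a constant, we can choose C so that the following holds. In the far case, all ‖u′−v′‖ exceed (1+ε)²R. In the close case, some ‖u′−v′‖ is less than R/(1+ε).

Apply a Johnson–Lindenstrauss projection that changes ratios of distances by a factor less than 1+ε. This takes Õ(nd) time because the vectors are sparse. Run the algorithm on the projected points.

In the far case, the edges to and from the two hubs form a (1+ε)α-navigable graph. So the algorithm halts within T(2n+2) steps. No edge (u′,v′) has original length below R.

In the close case, take v′ from a close pair. Let u′ be the image of U nearest to v′ after projection. Its original distance to v′ is below R. No other image of U is closer to v′ after projection. By the second fact, no hub or other image of V is more than α times closer. So every α-navigable graph contains the edge (u′,v′).

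We answer "close" exactly when the algorithm exceeds its time bound or outputs an edge (u′,v′) of original length below R. ∎
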